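# The Ferrari–Rolla theorem on Yaglom limits by least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Rolla gave local conditions under which an absorbed Markov chain on a partially ordered set, conditioned to survive, is stochastically smallest when started from the least state. They deduced that its Yaglom limit is the least quasi-stationary distribution. We prove the comparison by minimizing one sum of squares, with no coupling, auxiliary process or ergodic theorem. The convergence assertion, as printed, is false for some partial orders. We determine exactly the orders for which it is true, and prove it for all of them.

## 1. The theorem

Let $S$ be a countable partially ordered set with a least element $1$. Consider a Markov chain on $S\cup\{0\}$ absorbed at $0$, and let $Q$ be its transition matrix restricted to $S$. Assume $Q(a,S)>0$ for every $a\in S$. For a probability $\nu$ on $S$, the law at time $n$ conditioned on survival is
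$$\nu T_n=\frac{\nu Q^n}{\nu Q^n(S)}.$$
Clearly $(\nu T_m)T_n=\nu T_{m+n}$. A *quasi-stationary distribution* (qsd) is a probability $\nu$ with $\nu T_1=\nu$.

"Increasing" is meant in the weak sense. For probabilities on a countable partially ordered set, $\alpha\preceq\beta$ means that $\alpha(f)\le\beta(f)$ for every increasing $f$ with values in $[0,1]$. Equivalently, $\alpha(D)\ge\beta(D)$ for every down-set $D$.

A *path* of length $n$ is a sequence $(x_0,\dots,x_n)$ in $S$ with $Q(x_{k-1},x_k)>0$ for $1\le k\le n$. Define the one-step law and, when $Q^2(a,b)>0$, the bridge law by
$$K_a(s)=\frac{Q(a,s)}{Q(a,S)},\qquad B_{a,b}(s)=\frac{Q(a,s)Q(s,b)}{Q^2(a,b)}.$$
The hypotheses of Ferrari and Rolla [FR, Theorem 1] are these.

- **(H1)** $B_{a,b}\preceq B_{a',b'}$ whenever $a\le a'$, $b\le b'$ and both laws are defined.
- **(H2)** $K_a\preceq K_{a'}$ whenever $a\le a'$.
- **(H3)** For each $n$, any two paths of length $n$ starting at $1$ are joined by a finite sequence of such paths, changing one coordinate at a time.

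They call the state $1$ "minimal" and use it as a least element, as part (ii) below requires at $n=0$.

For the last assertion only, we need a property of the order:

- **(A)** No infinite strictly increasing sequence in $S$ has an upper bound in $S$.

This holds whenever each state has finitely many states below it. In particular it holds for $\mathbb N^d$, and so in all the applications in [FR].

**Theorem 1.** *Assume (H1)–(H3), and put $\pi_n=\delta_1T_n$ for $n\ge0$.*

- **(i)** *$\pi_n\preceq\pi_{n+1}$.*
- **(ii)** *$\pi_n\preceq\nu T_n$ for every probability $\nu$ on $S$. The same comparison holds for the laws of the whole conditioned trajectories.*
- **(iii)** *$\pi_n\preceq\nu$ for every qsd $\nu$.*
- **(iv-a)** *The pointwise limit $\pi=\lim_n\pi_n$ exists. If $\pi(S)=1$, then the convergence is in total variation, $\pi$ is a qsd, and $\pi\preceq\nu$ for every qsd $\nu$.*
- **(iv-b)** *If a qsd exists and (A) holds, then $\pi(S)=1$.*

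Parts (i)–(iii) are those of [FR], under the same hypotheses. Part (iv) of [FR] amounts to (iv-a) and (iv-b) with (A) omitted. In that form it is false, and (A) is exactly the missing condition on the order.

**Proposition 2.** *If $S$ does not satisfy (A), there is a matrix $Q$ on $S$ that satisfies (H1)–(H3) and has a qsd, but for which $\pi=0$.*

Thus (iv-a) gives the conclusion of [FR] for every chain for which it is true. Part (iv-b) guarantees that conclusion on every ordered set on which their statement is true.

## 2. Previous work and what is new

The only previous proof I know is the one in [FR]. It extends Holley's inequality [H], in the form of [GHM, Theorem 4.8], to paths in a countable partially ordered set. Its ingredients are:

1. two continuous-time Gibbs samplers on path space;
2. Strassen's theorem (see [L]), which turns (H1) and (H2) into monotone couplings of the updates;
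3. a coupled process built from these updates and started from an ordered pair of paths;
4. the convergence theorem for irreducible Markov chains on a countable space;
5. for part (i), a time-inhomogeneous version of the inequality, applied to an auxiliary chain.

The classical inductive proofs of Holley-type inequalities [P, AD] assume a distributive lattice and a product inequality for the weights. Neither is assumed here.

The proof below uses none of the five ingredients. The first four are replaced by a single observation. Among the increasing functions with prescribed means under the two path laws, one with least second moment under the first law is constant on that law's support. The fifth is unnecessary, because (i) is a special case of (ii). The only tools needed for (i)–(iii) are compactness of a countable product of intervals, dominated convergence and Pythagoras' identity. This proof and the sharp correction of (iv) are the contributions of the paper.

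The use of single-site conditional laws on path space comes from [H] and [FR]. Observation (b) below also appears in [FR]. Finding a fixed point as an element of least norm is the idea behind the proofs of the mean ergodic theorem in [B, AB]. Deriving tightness from order bounds when order intervals are compact is standard; compare [KS, Proposition 3.1].

## 3. Proof of (i)–(iii)

Fix $\nu$ and $n\ge1$; for $n=0$, part (ii) just says that $1$ is least. Let $W$ be the set of all paths of length $n$, with any starting point, ordered coordinatewise. Let $\mu$ and $\mu'$ be the laws on $W$ of the chain started from $\delta_1$ and from $\nu$, conditioned to survive to time $n$. Thus
$$\mu'(x)\propto\nu(x_0)\,Q(x_0,x_1)\cdots Q(x_{n-1},x_n),$$
and likewise for $\mu$, which charges exactly the paths starting at $1$.

Let $1\le k\le n$. By this product formula, the conditional law of coordinate $k$ given the others is *the same under $\mu$ and $\mu'$*. It is
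$$P^k_x=B_{x_{k-1},x_{k+1}}\quad(k<n),\qquad P^n_x=K_{x_{n-1}}.$$
Write $x^{k,s}$ for $x$ with $x_k$ replaced by $s$. For $g:W\to[0,1]$ and $x\in W$, put
$$E_kg(x)=\sum_{s:\,P^k_x(s)>0}P^k_x(s)\,g(x^{k,s}).$$
Under both measures, $E_k$ is conditional expectation given the coordinates other than $k$. In particular it preserves both means. Hypotheses (H1) and (H2) enter through two observations.

**(a)** *If $g$ is increasing, so is $E_kg$.*

Extend $g$ to an increasing function on $S^{n+1}$ by $g(z)=\sup\{g(x):x\in W,\ x\le z\}$, with $\sup\emptyset=0$. For paths $x\le y$, (H1) or (H2) gives $P^k_x\preceq P^k_y$. Hence
$$\sum_sP^k_x(s)\,g(x^{k,s})\le\sum_sP^k_x(s)\,g(y^{k,s})\le\sum_sP^k_y(s)\,g(y^{k,s}).$$

**(b)** *Every path $y$ lies above a path $x$ starting at $1$.*

Take $x_0=1\le y_0$. Suppose $x_k\le y_k$ has been chosen, with $k<n$. The law $K_{y_k}$ charges the down-set $\{s:s\le y_{k+1}\}$, so by (H2) $K_{x_k}$ does too. Choose $x_{k+1}$ in this set with $Q(x_k,x_{k+1})>0$.

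**The least-squares argument.** Let $f:W\to[0,1]$ be increasing. We must show that $\mu(f)\le\mu'(f)$. Consider
$$\mathcal C=\{g:W\to[0,1]\ \text{increasing}:\ \mu(g)=\mu(f),\ \mu'(g)=\mu'(f)\}.$$
This set contains $f$. By dominated convergence, it is closed in the compact metrizable space $[0,1]^W$, and $g\mapsto\mu(g^2)$ is continuous. Choose $g\in\mathcal C$ minimizing $\mu(g^2)$.

By (a), $E_kg\in\mathcal C$. Pythagoras' identity for conditional expectation and the minimality of $g$ give
$$\mu\big((g-E_kg)^2\big)=\mu(g^2)-\mu\big((E_kg)^2\big)\le0 .$$
So $g=E_kg$ on the paths starting at $1$, for $1\le k\le n$. Since $E_kg(x)$ does not depend on $x_k$, hypothesis (H3) makes $g$ constant on these paths. The constant is $\mu(g)=\mu(f)$. By (b), $g\ge\mu(f)$ on all of $W$. Therefore
$$\mu'(f)=\mu'(g)\ge\mu(f).$$

This proves $\mu\preceq\mu'$. Taking functions of the last coordinate gives (ii). Part (i) is (ii) with $\nu=\delta_1T_1$, and part (iii) is (ii) with $\nu$ a qsd. ∎

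## 4. Proof of (iv)

**Part (iv-a).** By (i), $\pi_n(D)$ is nonincreasing in $n$ for every down-set $D$. Hence
$$\pi_n(a)=\pi_n\{s:s\le a\}-\pi_n\{s:s<a\}$$
has a limit $\pi(a)$. Fatou's lemma gives $\pi(S)\le1$.

If $\pi(S)=1$, dominated convergence gives
$$\|\pi_n-\pi\|_1=2\sum_a\big(\pi(a)-\pi_n(a)\big)^+\to0.$$
Then $\pi_nQ\to\pi Q$ in $\ell^1$, and $\pi Q(S)>0$. Passing to the limit in $\pi_{n+1}=\pi_nQ/\pi_nQ(S)$ shows that $\pi$ is a qsd. Passing to the limit in (iii) shows that $\pi\preceq\nu$ for every qsd $\nu$.

**Part (iv-b).** Let $\nu$ be a qsd. It suffices to show that $\pi(S)\ge\nu(F)$ for every finite $F\subseteq S$. Let $D=\{s:s\le a\text{ for some }a\in F\}$. By (iii),
$$\pi_n(D)\ge\nu(D)\ge\nu(F)\qquad\text{for all }n. \tag{1}$$
If $D$ is finite, let $n\to\infty$. This already completes the proof for $\mathbb N^d$ and for all the applications in [FR].

For a general order satisfying (A), call a down-set $C\subseteq D$ *good* if
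$$\pi_n(C)+\pi(S\setminus C)\ge\nu(F)\qquad\text{for all }n. \tag{2}$$
The left side is nonincreasing in $n$, so only its limit matters. By (1), $D$ is good.

Let $C$ be the intersection of a nested family of good sets $C_i$. Every finite subset of $S\setminus C$ is disjoint from some $C_i$, so $\pi_n(C)=\inf_i\pi_n(C_i)$. Also $\pi(S\setminus C)\ge\pi(S\setminus C_i)$ for each $i$. Hence $C$ is good. By Zorn's lemma there is a minimal good set, which we again call $C$.

Suppose $C\ne\emptyset$. Then $C$ has a maximal element $a$. Otherwise it would contain an infinite strictly increasing sequence, and infinitely many terms would lie below one element of $F$, contrary to (A). Now $C\setminus\{a\}$ is a down-set. Removing $a$ changes the left side of (2) by $\pi(a)-\pi_n(a)$, which tends to $0$. So $C\setminus\{a\}$ is good, contradicting minimality.

Thus $C=\emptyset$, and (2) reads $\pi(S)\ge\nu(F)$. ∎

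## 5. Condition (A) is necessary

The proof of (iv) in [FR] asserts that a stochastically increasing sequence of probabilities, bounded above by a probability, converges to a probability. This is the step that fails without (A).

**Proof of Proposition 2.** For any increasing map $\varphi:S\to S$, put
$$Q(a,\cdot)=\tfrac12\,\delta_{\varphi(a)}. \tag{3}$$
Then $K_a=\delta_{\varphi(a)}$, and $B_{a,b}=\delta_{\varphi(a)}$ whenever it is defined. So (H1) and (H2) hold. There is just one path of each length starting at $1$, so (H3) holds too.

If (A) fails, choose $s_0<s_1<\cdots$ with an upper bound $t$. We may take $s_0=1$. Let $\varphi(a)$ be the first $s_j$ with $s_j\not\le a$, and let $\varphi(a)=t$ if there is none. This map is increasing, with $\varphi(s_j)=s_{j+1}$ and $\varphi(t)=t$. Hence $\delta_t$ is a qsd, while $\pi_n=\delta_{s_n}$ tends to $0$ pointwise. ∎

**Remark.** No weaker notion of convergence rescues the printed statement, because a least qsd need not exist. Take the totally ordered set
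$$S=\{1=s_0<s_1<s_2<\cdots<t_2<t_1<t_0\},$$
and use (3) with $\varphi(s_j)=s_{j+1}$ and $\varphi(t_j)=t_j$. Every $\delta_{t_j}$ is a qsd. Any qsd $\nu$ satisfies $\nu(s_0)=0$ and $\nu(s_{j+1})=\nu(s_j)$, so it charges some $t_j$. Then $\nu\not\preceq\delta_{t_{j+1}}$.
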